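\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\ring}[1]{\mathsf{#1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title[Reducedness of arc schemes via combinatorics]{Reducedness of arc schemes of symmetric determinantal and minuscule Schubert varieties via combinatorics}
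\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We prove that the variety of complex symmetric $n\times n$ matrices of rank at most $k$ has a reduced arc scheme for all $n$ and $k$, and that so does every Richardson variety in a minuscule flag variety. The proof compares Hilbert series of leading terms and comes down to two counting identities.
\end{abstract}

\maketitle

\section{Introduction}

The arc scheme of an affine variety is cut out by the equations of the variety together with all of their formal derivatives. Kolchin \cite{Kol} showed that in characteristic zero the arc scheme of an irreducible variety is irreducible. It need not be reduced, because there may be differential relations which hold on every arc but do not follow from the algebraic relations. We call a variety \emph{arc-reduced} if its arc scheme is reduced.

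This property is a commutative counterpart of classical freeness for vertex algebras, where one again asks whether algebraic relations account for all differential ones. In invariant theory, it is what is needed to carry a second fundamental theorem over to arcs; see Linshaw--Schwarz--Song \cite{LSS}. The following is known.
\begin{enumerate}[leftmargin=*]
\item Local complete intersections with rational singularities are arc-reduced, by Musta\c{t}\u{a} \cite{Mus}. Singular plane curves are not, by Sebag \cite{Seb}.
\item Generic determinantal varieties and Pfaffian varieties are arc-reduced. Linshaw--Song \cite{LS1}, \cite{LS2} proved this, in every characteristic, by constructing standard monomial bases. They obtained the second fundamental theorems for arcs for the general linear and symplectic groups.
\item The reduced arc algebras of cones over flag varieties, over their Veronese embeddings, and over a class of toric varieties were described by Feigin--Makedonskyi \cite{FM}, Dumanski--Feigin \cite{DF} and Dumanski--Feigin--Makedonskyi--Makhlin \cite{DFMM}. Such cones often fail to be arc-reduced. The cone over $\mathrm{Gr}(3,6)$ is an example \cite{LSS}.
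\end{enumerate}
For finite jets of generic determinantal varieties, see the recent work of Xu--Zuo \cite{XZ}.

The third classical family, which belongs to the orthogonal group, is missing from this list. It consists of the varieties of symmetric $n\times n$ matrices of rank at most $k$. For $k=n-1$ this is a hypersurface to which \cite{Mus} applies, and for $k=1$ it is a Veronese cone as in \cite{DF}. To our knowledge, the remaining cases have been open.

We prove that all symmetric determinantal varieties are arc-reduced, and that so are all Schubert varieties, and more generally all Richardson varieties, in minuscule flag varieties (Theorem \ref{thm:main}). The first statement determines the differential relations among the inner products of $n$ vectors in $\CC^k$. The second contains the reducedness theorems of \cite{LS1}, \cite{LS2} over $\CC$. It also covers vexillary matrix Schubert varieties and the Schubert varieties of the two exceptional minuscule spaces. Some hypothesis on the flag variety is necessary (Remark \ref{rem:D4}).

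The guiding idea comes from Kanade's proof \cite{Kan} that $\widehat{\la{sl}}_n$ is classically free at level $1$. Leading terms bound the Hilbert series of an arc algebra from above, a surjection bounds it from below, and a combinatorial identity shows that the bounds meet. In \cite{Kan} the target of the surjection is the associated graded algebra of a vertex algebra. Here it is a subring of a polynomial ring, so equality of the bounds shows that the arc algebra is a domain.

Section \ref{sec:arcs} recalls arc algebras, and Section \ref{sec:leading} gives the comparison lemma in the form we need. In Section \ref{sec:setup} we parametrize the ambient smooth varieties so that the singular subvarieties are obtained by setting parameters to zero. Section \ref{sec:quad} counts quadratic relations. Section \ref{sec:higher} shows that the leading terms satisfy no further relations, so that the Hilbert series need only be compared in degree two. That comparison is the content of the identities in Section \ref{sec:identities}. The main theorem follows in Section \ref{sec:main}, and Section \ref{sec:questions} lists some cases which we do not settle.

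\section{Arc algebras and reducedness}
\label{sec:arcs}

We work over $\CC$. Let $A=\CC[x_1,\dots,x_N]/\langle f_1,\dots,f_M\rangle$ and put $x_i(z)=\sum_{r\geq 0}x_{i,r}z^r$.

\begin{defi}
The \emph{arc algebra} $J_\infty A$ is the quotient of $\CC[x_{i,r}\mid 1\leq i\leq N,\ r\geq 0]$ by the coefficients of the series $f_j(x_1(z),\dots,x_N(z))$. It is graded by \emph{weight}, where $x_{i,r}$ has weight $r$. Its weight $0$ part is $A$.
\end{defi}

This construction commutes with tensor products and with localization at an element of $A$, and so it defines the arc scheme of any variety; see \cite{EM}. Being arc-reduced is therefore Zariski local, and a product of two non-empty varieties is arc-reduced if and only if both factors are. If $A$ is a smooth domain, then $J_\infty A$ is a domain. For any finitely generated domain $A$, the nilradical of $J_\infty A$ is prime \cite{Kol}.

\begin{lem}
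\label{lem:inj}
If $A\subseteq A'$ are smooth domains, then $J_\infty A\to J_\infty A'$ is injective.
\end{lem}
\begin{proof}
By generic smoothness, $A\to A'_g$ is smooth for some $g\neq 0$. Then $J_\infty A'_g$ is a non-zero flat algebra over the domain $J_\infty A$, and hence is torsion-free.
\end{proof}

\section{Leading terms}
\label{sec:leading}

Let $E\subset\CC[a_1,\dots,a_N]$ be a finite-dimensional subspace containing $1$, and let $\CC[E]$ be the subalgebra it generates. Introduce series $a_p(z)=\sum_r a_{p,r}z^r$ and $s(z)=\sum_r s_rz^r$.

\begin{defi}
Let $\ring{R}(E)\subset\CC[s_r,a_{p,r}]$ be the subalgebra generated by the coefficients of $s(z)f(a(z))$ for $f\in E$. It is graded by weight and by \emph{degree}, meaning total degree in the $s_r$. The bigraded pieces are finite-dimensional, and we write
\[
H_E=\sum_{m,d\geq 0}\dim \ring{R}(E)_{m,d}\;y^mq^d ,
\]
where $m$ is the degree and $d$ is the weight.
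\end{defi}

Fix $w\in\ZZ^N$. Give $a_p$ and $a_{p,r}$ the $w$-degree $w_p$, and give $s_r$ the $w$-degree $0$. The \emph{leading term} $\ini(f)$ of a non-zero polynomial is its component of lowest $w$-degree. Call a basis $(f_i)$ of $E$ \emph{adapted} if the $\ini(f_i)$ are linearly independent, and let $E_0$ be their span.

Fix an adapted basis. Let $\ring{S}=\CC[u_{i,r}]$, where $u_{i,r}$ has degree $1$, weight $r$, and the same $w$-degree as $\ini(f_i)$. Sending $u_i(z)=\sum_ru_{i,r}z^r$ to $s(z)f_i(a(z))$, respectively to $s(z)\ini(f_i)(a(z))$, we obtain presentations
\[
\ring{R}(E)=\ring{S}/\ring{K},\qquad \ring{R}(E_0)=\ring{S}/\ring{K}_0 .
\]
If $F\in\ring{K}$, then comparing the components of lowest $w$-degree shows that $\ini(F)\in\ring{K}_0$. A bigraded ideal has the same Hilbert series as its ideal of leading terms. Hence
\begin{align}
\ini(\ring{K})\subseteq\ring{K}_0\qquad\text{and}\qquad H_{E_0}\leq H_E,
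\label{eqn:ineq}
\end{align}
where inequalities of series are coefficient-wise.

The next lemma is our version of the comparison in \cite[\S 3]{Kan}.

\begin{lem}
\label{lem:main}
Let $\rho$ be the substitution which sets some of the variables $a_p$ to zero. Assume that:
\begin{enumerate}[(a)]
\item for each $i$, either $\rho(f_i)=0$ or $\rho(\ini(f_i))=\ini(f_i)$;
\item $\ring{K}_0$ is generated in degree $2$;
\item $H_E$ and $H_{E_0}$ have the same coefficient of $y^2$.
\end{enumerate}
Let $\ring{L}=\langle u_{i,r}\mid \rho(f_i)=0,\ r\geq 0\rangle$. Then:
\begin{enumerate}[(1)]
\item $\ring{K}$ is generated in degree $2$, $\ring{R}(\rho E)=\ring{S}/(\ring{K}+\ring{L})$, and $H_{\rho E}=H_{\rho E_0}$;
\item if $\CC[E]$ is smooth, then $\CC[\rho E]=\CC[E]/\langle f_i\mid\rho(f_i)=0\rangle$, and the natural map $J_\infty\CC[\rho E]\to\CC[a_{p,r}]$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
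By \eqref{eqn:ineq} and (c), $\ini(\ring{K})$ and $\ring{K}_0$ agree in degree $2$. Let $\ring{K}'\subseteq\ring{K}$ be the ideal generated by the degree $2$ part. By (b), $\ring{K}_0\subseteq\ini(\ring{K}')\subseteq\ini(\ring{K})\subseteq\ring{K}_0$. Thus $\ring{K}'=\ring{K}$ and $\ini(\ring{K})=\ring{K}_0$.

Let $H$ be the Hilbert series of $\ring{S}/(\ring{K}+\ring{L})$, and let $\ring{S}'\subseteq\ring{S}$ be generated by the variables outside $\ring{L}$. We have $\ini(\ring{K}+\ring{L})\supseteq\ring{K}_0+\ring{L}$. The ring $\ring{S}/(\ring{K}_0+\ring{L})$ is a quotient of $\ring{S}'/(\ring{K}_0\cap\ring{S}')$, which is $\ring{R}(\rho E_0)$ by (a). So $H\leq H_{\rho E_0}$.

Again by (a), the non-zero $\rho(f_i)$ form an adapted basis of $\rho E$ whose leading terms span $\rho E_0$. So $H_{\rho E_0}\leq H_{\rho E}$ by \eqref{eqn:ineq}. Finally, $\rho$ induces a surjection $\ring{S}/(\ring{K}+\ring{L})\to\ring{R}(\rho E)$. Altogether,
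\[
H\leq H_{\rho E_0}\leq H_{\rho E}\leq H,
\]
which proves (1).

For (2), let $\ring{R}^\circ(E)\subset\CC[a_{p,r}]$ be generated by the coefficients of the series $f(a(z))$, $f\in E$. Since $1\in E$, the ring $\ring{R}(E)$ contains every $s_r$, and
\[
\ring{R}(E)[s_0^{-1}]=\CC[s_0^{\pm1},s_1,s_2,\dots]\otimes\ring{R}^\circ(E).
\]
Therefore $\ring{R}^\circ(E)=\ring{R}(E)/\langle s_0-1,s_1,s_2,\dots\rangle$, and similarly for $\rho E$. By (1), $\ring{R}^\circ(\rho E)$ is the quotient of $\ring{R}^\circ(E)$ by the coefficients of those $f_i(a(z))$ for which $\rho(f_i)=0$. Lemma \ref{lem:inj} gives $\ring{R}^\circ(E)=J_\infty\CC[E]$. Hence
\[
J_\infty\big(\CC[E]/\langle f_i\mid\rho(f_i)=0\rangle\big)\cong\ring{R}^\circ(\rho E)\subseteq\CC[a_{p,r}].
\]
Taking weight $0$ parts identifies the ring in parentheses with $\CC[\rho E]$.
\end{proof}

\section{Setup}
\label{sec:setup}

We now describe the two families of spaces $E$ to which Lemma \ref{lem:main} will be applied, and check hypothesis (a). We write $V(\nu)$ for the irreducible module of highest weight $\nu$ and $v_\nu$ for a highest weight vector.

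\subsection{The minuscule family}
\label{sec:setupmin}

Let $G/P\subset\PP(V)$ be a minuscule flag variety, where $G$ is simple, $V=V(\omega)$, and $P$ contains the Borel subgroup $B$. We may assume that $G$ is simply laced, since the minuscule varieties of types $B$ and $C$, with their Schubert varieties, coincide with ones of types $D$ and $A$. Then the simple root $\alpha$ corresponding to $\omega$ has coefficient $-1$ in every weight of $\la{g}/\la{p}$.

We use the following standard description; see \cite{Pro}, \cite{Gre}. There is a finite poset $\cP$ whose elements are coloured by simple roots, each colour class being a chain. The module $V$ has a weight basis $v_I$ indexed by the order ideals $I$ of $\cP$, with $v_\emptyset=v_\omega$. The lowering operator of a given colour sends $v_I$ to $v_{I\cup\{p\}}$ if an element $p$ of that colour can be added to $I$, and to $0$ otherwise. The Schubert varieties $X_\lambda$ are also indexed by order ideals $\lambda$. The colours along a linear extension of $\lambda$, written from right to left, form a reduced word for the corresponding Weyl group element.

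Writing $\cJ(\cdot)$ for the lattice of order ideals, the posets which occur are
\begin{align}
[k]\times[n-k],\quad \cJ([2]\times[n-2]),\quad \cJ^{r}([2]\times[2]),\quad \cJ^2([2]\times[3]),\quad \cJ^3([2]\times[3]).
\label{eqn:list}
\end{align}
They correspond to Grassmannians, spinor varieties of type $D_n$, even-dimensional quadrics, and types $E_6$ and $E_7$. Each is a product of two chains, or is the lattice of ideals of a poset that is a union of two chains. Consequently, \emph{$\cP$ is a sublattice of $\ZZ^2$}.

Number the elements of $\cP$ by $1,\dots,N$ along a linear extension. Let $\phi_p$ be the lowering operator with the colour of $p$, and define polynomials $f_I$ by
\[
g(a)=\exp(a_N\phi_N)\cdots\exp(a_1\phi_1),\qquad g(a)v_\emptyset=\sum_If_I(a)v_I .
\]
Let $E$ be the span of the $f_I$. Fix an ideal $\lambda$, and let $\rho$ set $a_p=0$ for all $p\notin\lambda$.

By the Bott--Samelson construction, $g(a)P$ sweeps out a dense subset of $G/P$, and after applying $\rho$, a dense subset of $X_\lambda$. Let $U\subset G/P$ be the open cell on which the coordinate of $v_\emptyset$ is non-zero. Since $f_\emptyset=1$, we get
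\[
\CC[E]=\CC[U],\qquad\CC[\rho E]=\CC[X_\lambda\cap U].
\]
In particular, $\CC[E]$ is smooth.

Take $w_p=p$. Every monomial of $f_I$ has the form $a^S=\prod_{p\in S}a_p$, where $S$ has as many elements of each colour as $I$ does. The monomial $a^I$ occurs, and $I$ meets each colour class in an initial segment. Therefore
\[
\ini(f_I)=a^I .
\]
Thus the $f_I$ form an adapted basis. The space $E_0=\mathrm{Span}\{a^I\}$ defines the Hibi toric variety to which $G/P$ is known to degenerate \cite{GL}.

If $I\subseteq\lambda$, then $\rho$ fixes $a^I$. Otherwise $I$ has more elements of some colour than $\lambda$, and $\rho(f_I)=0$. So (a) holds.

\subsection{The symmetric family}
\label{sec:setupsym}

Let $L$ be a generic lower unitriangular $n\times n$ matrix, and put
\[
X=L\,\mathrm{diag}(d_1,\dots,d_n)\,L^{\mathsf{T}}.
\]
The variables $a$ are now the $d_i$ and the entries of $L$ below the diagonal. Let $E^r$ be the span of the $r\times r$ minors of $X$, and let $E=\bigoplus_{r=0}^nE^r$. A general symmetric matrix has this form, so $\CC[E]$ is the polynomial ring in the entries of a symmetric matrix. Fix $0\leq k\leq n$, and let $\rho$ set $d_{k+1}=\dots=d_n=0$.

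Let $\omega_r$ be the fundamental weights of $\la{sl}_n$, with $\omega_0=\omega_n=0$. Let $L_I$ be the minor of $L$ in rows $I$ and columns $1,\dots,|I|$, and put
\[
C^r=\mathrm{Span}\{L_IL_J\mid |I|=|J|=r\}=\{L\mapsto\xi(Lv_{2\omega_r})\mid\xi\in V(2\omega_r)^*\}.
\]
This space has dimension $\dim V(2\omega_r)$, and so does $E^r$. Indeed, as a $GL_n$-module, $E^r$ is a quotient of $\bigwedge^r\otimes\bigwedge^r$, whose constituents have at most two columns. It also lies in $\Sym^r(\Sym^2)$, which is multiplicity-free and whose constituents have even rows.

Give $d_i$ the $w$-degree $i$ and the entries of $L$ the $w$-degree $0$. By the Cauchy--Binet formula, the minor of $X$ in rows $I$ and columns $J$ is $d_1\cdots d_rL_IL_J$ plus terms of larger $w$-degree. Extracting the coefficient of $d_1\cdots d_r$ is thus a surjection $E^r\to C^r$, and hence a bijection. Any union of bases of the $E^r$ is therefore adapted, and
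\[
E_0=\bigoplus_{r=0}^n d_1\cdots d_r\,C^r .
\]
The substitution $\rho$ fixes the summands with $r\leq k$, and it kills $E^r$ for $r>k$. So (a) holds.

Lastly, let $\varpi_r$ be the fundamental weights of $Sp_{2n}$, with $\varpi_0=0$. The minors of $X$ are the Pl\"ucker coordinates of its graph, which is a Lagrangian subspace of $\CC^{2n}$. Thus
\begin{align}
E=\{a\mapsto\xi(g(a)v_{\varpi_n})\mid \xi\in V(\varpi_n)^*\},\qquad g(a)=\begin{pmatrix}1&0\\X&1\end{pmatrix}\in Sp_{2n}.
\label{eqn:LG}
\end{align}

\section{Quadratic relations}
\label{sec:quad}

We study $\ring{R}(E)$ through its graded dual, realized as a space of polynomials. This method goes back to Feigin--Stoyanovsky \cite{FS}, and was applied to reduced arc algebras in \cite{DF}, \cite{DFMM}. In this section $E$ is arbitrary.

\subsection{The dual modules}
Write $\CC[\bz]=\CC[z_1,\dots,z_m]$ and $\Lambda_m=\CC[\bz]^{S_m}$. A functional $\varphi$ in the graded dual of the degree $m$ part $\ring{S}_m$ is recorded by the polynomials $\varphi(u_{i_1}(z_1)\cdots u_{i_m}(z_m))$. This identifies the graded dual with $\big((E^*)^{\otimes m}[\bz]\big)^{S_m}$. Let $M_m(E)$ be the subspace annihilating $\ring{K}$, that is, the graded dual of $\ring{R}(E)_m$.

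For $c\in\CC^N$, let $\ev_c\in E^*$ be evaluation at $c$. These functionals span $E^*$. For a polynomial curve $\gamma\in\CC[t]^N$, put
\[
\be(\gamma)=\ev_{\gamma(z_1)}\otimes\cdots\otimes\ev_{\gamma(z_m)}\in\big((E^*)^{\otimes m}[\bz]\big)^{S_m}.
\]
An element of $\ring{S}_m$ lies in $\ring{K}$ exactly when its image vanishes under all substitutions of polynomials $\sigma,\gamma$ for the series $s,a$. Such a substitution is the functional $\sigma(z_1)\cdots\sigma(z_m)\be(\gamma)$. The span of these functionals is graded, being stable under rescaling $\bz$, so it equals $M_m(E)$. The products $\sigma(z_1)\cdots\sigma(z_m)$ span $\Lambda_m$. Hence \emph{$M_m(E)$ is the $\Lambda_m$-span of the tensors $\be(\gamma)$}.

Let $D_m(E)$ be their $\CC[\bz]$-span. The tensor $\be(\gamma)$ is a polynomial function of the coefficients of $\gamma$ with values in $M_m(E)$. It follows that, for a $\CC[\bz]$-algebra $\mathcal{O}$,
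\begin{align}
\gamma\in\mathcal{O}[t]^N\implies\be(\gamma)\text{ lies in the $\mathcal{O}$-span of }D_m(E).
\label{eqn:coeffs}
\end{align}

The \emph{graded rank} of a graded free module is $\sum q^{\deg b}$, where $b$ runs over a homogeneous basis.

\begin{lem}
\label{lem:descent}
Let $\Gamma\subseteq S_m$ be a Young subgroup and $W$ a finite-dimensional $\Gamma$-module. Let $M$ be a graded $\CC[\bz]^\Gamma$-submodule of $(W[\bz])^\Gamma$. Then $M$ is free over $\CC[\bz]^\Gamma$ if and only if $\CC[\bz]M$ is free over $\CC[\bz]$, and the graded ranks are then equal.
\end{lem}
\begin{proof}
The ring $\CC[\bz]$ is free over $\CC[\bz]^\Gamma$, so $\CC[\bz]\otimes_{\CC[\bz]^\Gamma}M$ is torsion-free. Its map to $W[\bz]$ is injective over the field of fractions, by Galois descent. Hence $\CC[\bz]M\cong\CC[\bz]\otimes_{\CC[\bz]^\Gamma}M$, and the claim follows by faithful flatness.
\end{proof}

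\subsection{Degree two}
\begin{defi}
Let $E,E'\subset\CC[a_1,\dots,a_N]$ be finite-dimensional subspaces. Regard $E\otimes E'$ as a space of functions on $\CC^N\times\CC^N$. Let $F^j$ consist of those which vanish to order at least $j$ along the diagonal, and put
\[
h_{E,E'}(q)=\sum_{j\geq0}\dim(F^j/F^{j+1})\,q^j,\qquad h_E=h_{E,E}.
\]
\end{defi}

\begin{lem}
\label{lem:two}
The $\CC[z_1,z_2]$-span of the tensors $\ev_{\gamma(z_1)}\otimes\ev_{\gamma(z_2)}$ in $(E^*\otimes E'^*)[z_1,z_2]$ is free of graded rank $h_{E,E'}$. In particular, the coefficient of $y^2$ in $H_E$ is
\[
\frac{h_E(q)}{(1-q)(1-q^2)}.
\]
\end{lem}
\begin{proof}
Expand $\ev_c\otimes\ev_{c+\epsilon b}=\sum_i\epsilon^iT_i(c,b)$. The annihilator $F_j$ of $F^{j+1}$ is spanned by the $T_i(c,b)$ with $i\leq j$ and $b,c\in\CC^N$. We claim that the module in question is
\[
\sum_{j\geq 0}(z_2-z_1)^jF_j[z_1,z_2].
\]
It is contained in this sum because $z_2-z_1$ divides $\gamma(z_2)-\gamma(z_1)$. For the reverse inclusion, argue as in \eqref{eqn:coeffs} with the curves $\gamma(t)=c+(t-z_1)b$, and separate the terms by their degree in $b$.

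A basis adapted to the filtration $F_\bullet$ now gives the first assertion. The second follows from Lemma \ref{lem:descent}.
\end{proof}

Hypothesis (c) of Lemma \ref{lem:main} therefore says that $h_E=h_{E_0}$. For spaces of matrix coefficients, the polynomial $h$ is found by Frobenius reciprocity.

\begin{lem}
\label{lem:orders}
Let $\nu,\nu'$ be dominant weights of a semisimple group $G$, and let $P,P'$ be the stabilizers of the highest weight lines. Let $g\colon\CC^N\to G$ be a morphism which dominates $G/(P\cap P')$. Let $E$ and $E'$ consist of the functions $\xi(g(a)v_\nu)$ and $\xi'(g(a)v_{\nu'})$.

Suppose that a simple root $\alpha$ has coefficient $-1$ in every weight of $\la{g}/(\la{p}+\la{p}')$. Then
\[
h_{E,E'}(q)=\sum_{V(\mu)\subseteq V(\nu)\otimes V(\nu')}q^{j(\mu)}\dim V(\mu),
\]
where the sum is with multiplicities and $j(\mu)$ is the coefficient of $\alpha$ in $\nu+\nu'-\mu$.
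\end{lem}
\begin{proof}
The space $E\otimes E'\cong V(\nu)^*\otimes V(\nu')^*$ is the space of sections of a line bundle on $G/P\times G/P'$. The orbit $Z\cong G/(P\cap P')$ of the base point has normal space $\la{N}=\la{g}/(\la{p}+\la{p}')$. The map $g\times g$ sends the diagonal dominantly to $Z$, and at a general point it is surjective on normal spaces. So $F^\bullet$ is the filtration by order of vanishing along $Z$, which is $G$-stable.

The quotient $F^j/F^{j+1}$ embeds in the sections of the homogeneous bundle on $Z$ whose fibre is dual to $\Sym^j\la{N}\otimes\CC_{\nu+\nu'}$. If it contains $V(\mu)^*$, there is a non-zero $B$-equivariant map $\Sym^j\la{N}\otimes\CC_{\nu+\nu'}\to V(\mu)$. The image contains $v_\mu$. Thus $\mu$ is a weight of the source, and $j=j(\mu)$.
\end{proof}

\section{Higher relations}
\label{sec:higher}

We now verify hypothesis (b) for both families. The criterion below is a codimension one argument of the kind used by Chang--Skjelbred \cite{CS}.

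\begin{prop}
\label{prop:quadratic}
If $D_m(E)$ is a free $\CC[\bz]$-module for all $m$, then the ideal $\ring{K}$ of relations of $\ring{R}(E)$ is generated in degree $2$.
\end{prop}
\begin{proof}
We have $M_1(E)=E^*[z_1]$, so there are no relations of degree $1$. Let $m\geq3$, and let $\Phi\in\big((E^*)^{\otimes m}[\bz]\big)^{S_m}$ annihilate the ideal generated by the degree $2$ part of $\ring{K}$. We must show that $\Phi\in M_m(E)$. The assumption says that
\begin{align}
\Phi\in M_2(E)\otimes(E^*)^{\otimes(m-2)}[z_3,\dots,z_m],
\label{eqn:pair}
\end{align}
and likewise for every other pair of positions.

Let $\mathcal{O}$ be the local ring of $\CC[\bz]$ at a prime of height one. After renumbering, all differences $z_i-z_j$ with $i<j$, except possibly $z_1-z_2$, are units of $\mathcal{O}$. Take $\gamma\in\CC[t]^N$ and $c_3,\dots,c_m\in\CC^N$. By Lagrange interpolation, there is a curve
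\[
\widetilde\gamma(t)=\gamma(t)+(t-z_1)(t-z_2)\beta(t),\qquad\beta\in\mathcal{O}[t]^N,
\]
such that $\widetilde\gamma(z_i)=c_i$ for $i\geq 3$. By \eqref{eqn:coeffs}, the module $\mathcal{O}D_m(E)$ contains
\[
\be(\widetilde\gamma)=\ev_{\gamma(z_1)}\otimes\ev_{\gamma(z_2)}\otimes\ev_{c_3}\otimes\cdots\otimes\ev_{c_m}.
\]
By \eqref{eqn:pair}, it therefore contains $\Phi$.

A free $\CC[\bz]$-module is the intersection of its localizations at primes of height one. So $\Phi$ is a $\CC[\bz]$-linear combination of the symmetric tensors $\be(\gamma)$. Averaging over $S_m$ gives $\Phi\in M_m(E)$.
\end{proof}

\subsection{The minuscule family}
Adjoin a least element $\hat0$ and a greatest element $\hat1$ to the sublattice $\cP\subset\ZZ^2$. Choose $p=(x,y)\in\cP$ with $x-y$ maximal.

Every element of $\cP$ above $p$ has second coordinate larger than $y$, and so does any meet of such elements. Every element below $p$ has first coordinate smaller than $x$, and so does any join of such elements. Hence $\cP\cup\{\hat0,\hat1\}$ has a least element $p^+$ above $p$ and a greatest element $p^-$ below $p$. Moreover, $\cP\setminus\{p\}$ is again a sublattice.

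Remove the elements of $\cP$ one at a time in this way. This defines $p^\pm$ for every $p$, as elements still present when $p$ is removed.

For a subset $S\subseteq\cP$, let $c(S)$ be the number of connected components of its comparability graph.

\begin{prop}
\label{prop:hibi}
For $E_0=\mathrm{Span}\{a^I\}$, we have $D_m(E_0)=\bigoplus_vD_v$. Here $v$ runs over the order-reversing integer functions on $\cP\cup\{\hat0,\hat1\}$ with $v(\hat0)=m$ and $v(\hat1)=0$, and $D_v$ is free of graded rank
\begin{align}
W_v(q)=\prod_{p\in\cP}\qbin{v(p^-)-v(p^+)}{v(p)-v(p^+)}.
\label{eqn:W}
\end{align}
Furthermore,
\begin{align}
h_{E_0}(q)=\sum_{I\subseteq J}(1+q)^{c(J\setminus I)}=\sum_{I,J}q^{c(I\setminus J)},
\label{eqn:hhibi}
\end{align}
where $I$ and $J$ run over order ideals.
\end{prop}
\begin{proof}
Tuples of ideals $(I_1,\dots,I_m)$ correspond to order-reversing families of subsets $S_p=\{i\mid p\in I_i\}$ of $[m]$. The corresponding coordinate of $\be(\gamma)$ is
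\[
\prod_{p\in\cP}\prod_{i\in S_p}\gamma_p(z_i).
\]
Rescaling the $\gamma_p$ splits $D_m(E_0)$ into summands $D_v$, according to the sizes $v(p)=|S_p|$. As $\gamma_p$ varies, the inner products span the symmetric polynomials in $v(p)$ variables. Therefore $D_v$ is the $\CC[\bz]$-subalgebra of $\prod_{(S_p)}\CC[\bz]$ generated by the coefficients of the polynomials $\prod_{i\in S_p}(t-z_i)$. These polynomials distinguish the families, so the rank of $D_v$ is the number of families with sizes $v$.

Let $B_v$ be the $\CC[\bz]$-algebra which represents families of monic polynomials $Q_p(t)$ of degrees $v(p)$ such that
\[
Q_{\hat0}=\prod_{i=1}^m(t-z_i),\qquad Q_{\hat1}=1,\qquad Q_{p'}\mid Q_p\quad\text{for }p\leq p'.
\]
It is generated by the coefficients of the $Q_p$, and it surjects onto $D_v$.

Build $B_v$ by restoring the elements of $\cP$ in the reverse of the order of removal. Choosing $Q_p$ then amounts to choosing a monic factor of $Q_{p^-}/Q_{p^+}$ of degree $v(p)-v(p^+)$. The algebra of monic factors of degree $e$ of a monic polynomial of degree $d$ is a base change of $\Lambda_d\subseteq\Lambda_e\otimes\Lambda_{d-e}$. It is thus free of graded rank $\qbin{d}{e}$. Hence $B_v$ is free of graded rank $W_v(q)$.

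The same induction shows that there are $W_v(1)$ families $(S_p)$. A surjection from a free module onto a module of the same rank is an isomorphism, so $B_v\cong D_v$.

Let $m=2$. A function $v$ records the intersection $I$ and the union $J$ of a pair of ideals. Such a pair is obtained by distributing the components of $J\setminus I$ between its two members, so $W_v(1)=2^{c(J\setminus I)}$. Each factor of \eqref{eqn:W} is $1$ or $1+q$, so $W_v(q)=(1+q)^{c(J\setminus I)}$. Lemma \ref{lem:two} gives the first equality in \eqref{eqn:hhibi}. Expanding the binomials over the distributions gives the second.
\end{proof}

\subsection{The symmetric family}
Here we need the presentation and dimension of level two Demazure modules, due to Fourier--Littelmann.

\begin{thm}[\cite{FL1}, \cite{FL2}]
\label{thm:FL}
Let $\la{sl}_n=\la{n}_-\oplus\la{h}\oplus\la{n}_+$, with root vectors $x_\beta$, and let $\nu=\omega_{r_1}+\dots+\omega_{r_m}$. Consider the $\la{sl}_n[t]$-module generated by a vector $u$ subject to
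\[
\la{n}_+[t]u=0,\qquad(h\otimes t^j)u=2\delta_{j,0}\,\nu(h)u,\qquad(x_{-\beta}\otimes t^j)^{1+2\max(0,\langle\nu,\beta^\vee\rangle-j)}u=0
\]
for $h\in\la{h}$, $j\geq0$ and positive roots $\beta$. This module has dimension $\prod_i\dim V(2\omega_{r_i})$.
\end{thm}

The modules $D_{\mathbf r}$ below are global Demazure modules with scalars extended to $\CC[\bz]$. Their freeness is due to Dumanski--Feigin \cite{DF}; we include a short proof.

\begin{prop}
\label{prop:level2}
For $E_0=\bigoplus_rd_1\cdots d_rC^r$, the module $D_m(E_0)$ is free for all $m$, and
\begin{align}
h_{E_0}=\sum_{r}h_{C^r,C^r}+(1+q)\sum_{r>s}h_{C^r,C^s}.
\label{eqn:hsym}
\end{align}
\end{prop}
\begin{proof}
We have $E_0^*=\bigoplus_rV(2\omega_r)$. For a curve $\gamma=(d(t),L(t))$, the component of $\be(\gamma)$ indexed by $\mathbf r=(r_1,\dots,r_m)$ is
\[
\Big(\prod_{j=1}^n\ \prod_{i:\,r_i\geq j}d_j(z_i)\Big)\,L(z_1)v_{2\omega_{r_1}}\otimes\cdots\otimes L(z_m)v_{2\omega_{r_m}}.
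\]
Rescaling the $d_j$ splits $M_m(E_0)$ according to the multiset $\{r_1,\dots,r_m\}$. A symmetric tensor in one summand is determined by its component at a single ordering $\mathbf r$.

Let $\Gamma\subseteq S_m$ be the stabilizer of $\mathbf r$. The symmetric polynomials in the sets $\{z_i\mid r_i\geq j\}$, $0\leq j\leq n$, together generate $\CC[\bz]^\Gamma$. So the summand is isomorphic to
\[
M_{\mathbf r}=\CC[\bz]^\Gamma\,U(\la{n}_-[t])\,u,\qquad u=v_{2\omega_{r_1}}\otimes\cdots\otimes v_{2\omega_{r_m}},
\]
where $x\otimes t^j$ acts as $\sum_iz_i^jx^{(i)}$. Put $D_{\mathbf r}=\CC[\bz]M_{\mathbf r}=\CC[\bz]\,U(\la{sl}_n[t])\,u$. By interpolation, its rank is $\prod_i\dim V(2\omega_{r_i})$.

We claim that the image of $u$ in $\overline D=D_{\mathbf r}/\langle z_1,\dots,z_m\rangle D_{\mathbf r}$ satisfies the relations of Theorem \ref{thm:FL}. The first two are clear. For the third, let $\mathcal I$ be the set of $i$ with $\langle\omega_{r_i},\beta^\vee\rangle=1$, so that $|\mathcal I|=\langle\nu,\beta^\vee\rangle$. Choose a subset $\mathcal I'\subseteq\mathcal I$ with $\min(j,|\mathcal I|)$ elements, and put
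\[
\pi(t)=t^{\,j-|\mathcal I'|}\prod_{i\in\mathcal I'}(t-z_i).
\]
The operator $\sum_i\pi(z_i)x_{-\beta}^{(i)}$ preserves $D_{\mathbf r}$ and acts on $\overline D$ as $x_{-\beta}\otimes t^j$. When its powers are applied to $u$, only the factors in $\mathcal I\setminus\mathcal I'$ contribute, and each does so at most twice. This proves the claim.

Hence $\dim\overline D$ is at most the rank of $D_{\mathbf r}$, and $D_{\mathbf r}$ is free by the graded Nakayama lemma. By Lemma \ref{lem:descent}, $M_{\mathbf r}$ is free over $\CC[\bz]^\Gamma$, and therefore over $\Lambda_m$. Thus $M_m(E_0)$ is free, and so is $D_m(E_0)$.

For $m=2$, Lemma \ref{lem:two} shows that $D_{(r,s)}$ has graded rank $h_{C^r,C^s}$. The graded rank of $\CC[\bz]^\Gamma$ over $\Lambda_2$ is $1$ if $r=s$ and $1+q$ otherwise. This gives \eqref{eqn:hsym}.
\end{proof}

\section{Two combinatorial identities}
\label{sec:identities}

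It remains to prove that $h_E=h_{E_0}$ for both families. For the minuscule family, Lemma \ref{lem:orders} and \eqref{eqn:hhibi} turn this into the following statement. In the two main cases, the proof is the classical reflection argument for random walks.

\begin{prop}
\label{prop:idmin}
For a minuscule module $V=V(\omega)$ as in Section \ref{sec:setupmin},
\begin{align}
\sum_{I,J}q^{c(I\setminus J)}=\sum_{V(\mu)\subseteq V\otimes V}q^{j(\mu)}\dim V(\mu),
\label{eqn:idmin}
\end{align}
where $j(\mu)$ is the coefficient of $\alpha$ in $2\omega-\mu$.
\end{prop}
\begin{proof}
Both sides equal $(\dim V)^2$ at $q=1$. We go through the list \eqref{eqn:list}.

\emph{Reduction to walks.} In the first two cases, $\cP$ is a rectangle or the shifted staircase $\{(x,y)\mid 1\leq x\leq y\leq n-1\}$. Read the boundary path of an ideal, starting in the shifted case from the corner $(1,n-1)$. This encodes ideals by $k$-subsets of $[n]$ in the first case, and by arbitrary subsets of $[n-1]$ in the second.

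For ideals $I,J$, let $\delta_i$ be the number of elements of $I$ on the $i$th diagonal minus the number of elements of $J$ there. Naming the two subsets $A,A'$ in a suitable order, we have
\[
\delta_i=|A\cap[i]|-|A'\cap[i]|.
\]
This is a walk from $\delta_0=0$ with steps $0,\pm1$. Elements on equal or adjacent diagonals are comparable. Also, $I\setminus J$ is convex, so it meets every diagonal between two of its comparable elements. Hence its components correspond to the maximal intervals on which $\delta>0$. In other words, $c(I\setminus J)$ is the number of steps from $0$ to $1$.

Let $\tau_1<\tau_1'<\tau_2<\tau_2'<\cdots$ be the times of the steps from $0$ to $1$ and from $1$ to $0$, and put $\tau_0'=0$. On $(\tau_{l-1}',\tau_l]$ the walk makes a first passage one unit up. On $(\tau_l,\tau_l']$ it makes a first passage one unit down. Exchanging $A$ and $A'$ on the latter interval reflects that piece into a first passage one unit up. We use this to count the pairs with $c(I\setminus J)\geq j$, for $j\geq1$.

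\emph{Grassmannians.} The walk ends at $0$, so $\tau_j'$ exists. Reflect the first $j$ downward pieces. The new walk ends at $2j$, and the pieces can be recovered from its first passage times. This is a bijection onto the pairs with $|A|=k+j$ and $|A'|=k-j$. Their number is the dimension of
\[
{\textstyle\bigwedge^{k+j}}\CC^n\otimes{\textstyle\bigwedge^{k-j}}\CC^n=\bigoplus_{i\geq j}V(\omega_{k+i}+\omega_{k-i}).
\]
The case $j=0$ of this formula decomposes $V\otimes V$, and $j(\omega_{k+i}+\omega_{k-i})=i$. This proves \eqref{eqn:idmin}.

\emph{Spinor varieties.} Reflecting the first $j-1$ downward pieces gives a bijection onto the pairs whose walk reaches $2j-1$. There are $\binom{2n-2}{n-1-e}$ pairs whose walk ends at $e$. By the reflection principle, the number we want is
\[
\sum_{e\geq2j-1}\left(\binom{2n-2}{n-1-e}+\binom{2n-2}{n-2-e}\right)=\sum_{l\leq n-2j}\binom{2n-1}{l}=\sum_{i\geq j}\binom{2n}{n-2i}.
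\]
On the other hand, $V\otimes V=V(2\omega)\oplus\bigoplus_{i\geq1}\bigwedge^{n-2i}\CC^{2n}$, and the $i$th summand has $j(\mu)=i$. This proves \eqref{eqn:idmin}.

\emph{Quadrics and exceptional types.} For a quadric with $\dim V=2n$, for $E_6$ and for $E_7$, the right-hand side of \eqref{eqn:idmin} is, respectively,
\begin{gather*}
(2n^2+n-1)+(2n^2-n)q+q^2,\qquad 351+351q+27q^2,\\
1463+1539q+133q^2+q^3 .
\end{gather*}
Write the left-hand side as $\sum_{I\subseteq J}(1+q)^{c(J\setminus I)}$. At $q=-1$, both sides equal $\dim V$. At $q=0$ they agree because $\dim V(2\omega)$ is the number of pairs $I\subseteq J$, by standard monomial theory \cite{Ses}. So they agree at three points.

For quadrics and $E_6$, the poset $\cP$ has no antichain of size $3$. The left-hand side then has degree at most $2$, and we are done.

For $E_7$, the poset has $27$ elements and $56$ antichains. The sizes of the antichains add up to the number of edges in the weight diagram of $V$, which is $7\cdot12=84$. The $28$ antichains with at least two elements thus have total size $57$. So exactly one of them has more than two elements, and it has three.

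If $c(J\setminus I)\geq 3$, every choice of one element from each component is such an antichain. Hence $J\setminus I$ equals this antichain. As the antichain is maximal, it determines $I$ and $J$. Both sides of \eqref{eqn:idmin} are therefore monic cubics, and they are equal.
\end{proof}

For the symmetric family, we use the following products of rectangular representations of $\la{sp}_{2n}$ and $\la{sl}_n$; see \cite{Oka}. For $n\geq r\geq s\geq 0$,
\begin{align}
V(\varpi_n)\otimes V(\varpi_n)&=\bigoplus_{j=0}^nV(2\varpi_{n-j}),\label{eqn:spsquare}\\
V(2\omega_r)\otimes V(2\omega_s)&=\bigoplus_{0\leq b\leq e\leq\min(s,n-r)}V(\omega_{r+e}+\omega_{r+b}+\omega_{s-b}+\omega_{s-e}).\label{eqn:rect}
\end{align}
For $\mathbf c=(c_1,\dots,c_4)$ with $n\geq c_1\geq\dots\geq c_4\geq0$, write $V_{\mathbf c}=V(\omega_{c_1}+\dots+\omega_{c_4})$.

\begin{prop}
\label{prop:idsym}
For the symmetric family,
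\[
h_E=\sum_{j=0}^nq^j\dim V(2\varpi_{n-j})=\sum_{c_1+c_4=c_2+c_3}\ \sum_{j=c_1-c_2}^{c_1-c_3}q^j\dim V_{\mathbf c}=h_{E_0}.
\]
\end{prop}
\begin{proof}
The first equality follows from \eqref{eqn:LG}, \eqref{eqn:spsquare} and Lemma \ref{lem:orders}, with $\alpha$ the long simple root.

For the third, apply Lemma \ref{lem:orders} to \eqref{eqn:rect}, with $\alpha$ the $s$th simple root. The summand indexed by $(e,b)$ contributes its dimension times $q^{e+b}$ to $h_{C^r,C^s}$. If $s\in\{0,n\}$, this is trivially true.

A tuple $\mathbf c$ occurs in \eqref{eqn:rect} only if $c_1+c_4=c_2+c_3$. In that case it occurs once for each $0\leq b\leq(c_2-c_3)/2$, with
\[
r=c_2-b,\qquad s=c_3+b,\qquad e+b=c_1-c_2+2b.
\]
In \eqref{eqn:hsym} this term is multiplied by $1+q$, unless $2b=c_2-c_3$. So each exponent from $c_1-c_2$ to $c_1-c_3$ appears exactly once, as required.

For the middle equality, we count in two ways the multiplicity in $\bigwedge(\CC^n\otimes\CC^4)$ of the $Sp_4$-module of highest weight $(j,j)$. By skew Howe duality for $(Sp_{2n},Sp_4)$, this multiplicity is $\dim V(2\varpi_{n-j})$. By skew Howe duality for $(GL_n,GL_4)$, the $GL_4$-module of highest weight $\mathbf c$ occurs $\dim V_{\mathbf c}$ times. See \cite{How} for both statements.

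Now identify $\la{sp}_4\subset\la{sl}_4$ with $\la{so}_5\subset\la{so}_6$. The weight $(j,j)$ becomes $(j,0)$, and $\mathbf c$ becomes
\[
(\eta_1,\eta_2,\eta_3)=\tfrac12\,(c_1+c_2-c_3-c_4,\ c_1-c_2+c_3-c_4,\ c_1-c_2-c_3+c_4).
\]
By the interlacing rule, $(j,0)$ occurs once in the restriction if $\eta_1\geq j\geq\eta_2\geq0\geq|\eta_3|$, and does not occur otherwise. These inequalities say that $c_1+c_4=c_2+c_3$ and $c_1-c_2\leq j\leq c_1-c_3$.
\end{proof}

\section{Reducedness of the arc schemes}
\label{sec:main}

Recall that a Richardson variety is a non-empty intersection of a Schubert variety with a Schubert variety for the opposite Borel subgroup, taken with its reduced structure.

\begin{thm}
\label{thm:main}
The following varieties have reduced arc schemes:
\begin{enumerate}[(1)]
\item the variety of symmetric $n\times n$ matrices of rank at most $k$, for all $n$ and $k$;
\item every Richardson variety, and in particular every Schubert variety, in a minuscule flag variety.
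\end{enumerate}
More precisely, in (1) the coefficients of the $(k+1)\times(k+1)$ minors of a generic symmetric matrix of power series generate a prime ideal.
\end{thm}
\begin{proof}
Both families of Section \ref{sec:setup} satisfy hypothesis (a) of Lemma \ref{lem:main}, and $\CC[E]$ is smooth for both. Hypothesis (b) follows from Proposition \ref{prop:quadratic}, applied to $E_0$, together with Propositions \ref{prop:hibi} and \ref{prop:level2}. Hypothesis (c) follows from Lemma \ref{lem:two} together with Propositions \ref{prop:idmin} and \ref{prop:idsym}. Hence $J_\infty\CC[\rho E]$ embeds in a polynomial ring and is a domain.

For the symmetric family, Lemma \ref{lem:main} also identifies $\CC[\rho E]$ with the quotient of $\CC[E]$ by the minors of size greater than $k$. This proves (1) and the last assertion.

For the minuscule family, we have shown that $X_\lambda\cap U$ is arc-reduced. Its $B$-translates cover $X_\lambda$. Indeed, the complement of their union is closed and $B$-stable, and it misses the only $B$-fixed point of $G/P$. So $X_\lambda$ is arc-reduced.

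To pass to Richardson varieties we use a standard argument; compare \cite{KWY}. Let $X'$ be an opposite Schubert variety. It is a translate of a Schubert variety, so it is arc-reduced. Put
\[
Y=\{(g,x)\in G\times X_\lambda\mid gx\in X'\}.
\]
The map $Y\to X'$, $(g,x)\mapsto gx$, is Zariski locally trivial. Its fibre is a Zariski locally trivial $P$-bundle over $X_\lambda$. So $Y$ is arc-reduced. Let $N_-$ be the unipotent radical of the opposite Borel subgroup. The open subset of $Y$ where $g\in N_-B$ is isomorphic to $N_-\times B\times(X_\lambda\cap X')$. Hence $X_\lambda\cap X'$ is arc-reduced.
\end{proof}

The first consequence is the second fundamental theorem for arcs for the orthogonal group.

\begin{cor}
Let $b_1(z),\dots,b_n(z)$ be generic power series with values in $\CC^k$. The ideal of relations among the coefficients of the inner products $x_{ij}(z)=b_i(z)\cdot b_j(z)$, $i\leq j$, is generated by the coefficients of the $(k+1)\times(k+1)$ minors of the symmetric matrix $(x_{ij}(z))$.
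\end{cor}
\begin{proof}
The minors do vanish. For the converse we may assume that $k\leq n$. Specialize the $j$th coordinate of $b_i(z)$ to $L_{ij}(z)e_j(z)$, with $e_j(z)$ generic. This gives the parametrization of Section \ref{sec:setupsym} after applying $\rho$, with $d_j=e_j^2$. That substitution is injective on arc algebras by Lemma \ref{lem:inj}. Now apply Lemma \ref{lem:main}(2).
\end{proof}

\begin{cor}
Let $V_1\subseteq\dots\subseteq V_l\subseteq\CC^n$ and $W_1\subseteq\dots\subseteq W_l\subseteq\CC^{n'}$ be subspaces, and let $r_1,\dots,r_l\geq0$. The variety of linear maps $x\colon\CC^n\to\CC^{n'}$ such that $\rk(V_i\to\CC^{n'}/W_i)\leq r_i$ for all $i$ is arc-reduced. In particular, vexillary matrix Schubert varieties are arc-reduced.
\end{cor}
\begin{proof}
The conditions say that the graph of $x$ meets $V_i\oplus W_i$ in dimension at least $\dim V_i-r_i$. These subspaces are nested, so the variety is open in a Grassmannian Schubert variety.
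\end{proof}

The affine cone over $X_\lambda$ need not be arc-reduced, but the proof describes its reduced arc algebra.

\begin{cor}
Let $A$ be the homogeneous coordinate ring of $X_\lambda\subset\PP(V)$. The quotient of $J_\infty A$ by its nilradical is defined by quadratic relations. Its Hilbert series is
\[
\sum_{m\geq0}\frac{y^m}{(1-q)\cdots(1-q^m)}\sum_vW_v(q),
\]
where $v$ runs over the functions of Proposition \ref{prop:hibi} which vanish on $\cP\setminus\lambda$.
\end{cor}
\begin{proof}
The surjection $J_\infty A\to\ring{R}(\rho E)$ kills the nilradical. By Lemma \ref{lem:main}(2), it becomes an isomorphism when $s_0$ is inverted. The nilradical is prime and does not contain $s_0$, so it is the whole kernel. Now apply Lemma \ref{lem:main}(1), Lemma \ref{lem:descent} and Proposition \ref{prop:hibi}.
\end{proof}

\begin{rem}
\label{rem:D4}
Theorem \ref{thm:main}(2) fails for general flag varieties. Let $P$ be the parabolic subgroup for the branch node $2$ of $D_4$. Near the base point, the Schubert variety of $s_1s_3s_4s_2$ in $G/P$ is the cone of decomposable tensors in $\CC^2\otimes\CC^2\otimes\CC^2$.

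Let $\Omega$ be the invariant symplectic form on this space, and write an arc as $x_0+x_1z+\cdots$. The function $\Omega(x_0,x_1)$ vanishes on arcs in the smooth locus, so it is nilpotent by Kolchin's theorem. It is non-zero, because the equations of degree $2$ and weight $1$ are symmetric in $x_0$ and $x_1$.
\end{rem}

\section{Questions}
\label{sec:questions}

\begin{enumerate}[leftmargin=*]
\item Symmetric determinantal varieties are open subsets of certain Schubert varieties in the Lagrangian Grassmannian. We have not treated the other Lagrangian Schubert varieties. Are they arc-reduced?
\item Is every Schubert variety in $GL_n/B$ arc-reduced? What about closures of nilpotent orbits in $\la{gl}_n$?
\item Our proof uses characteristic zero throughout. In which positive characteristics does Theorem \ref{thm:main} hold? Is there a standard monomial basis in the symmetric case, like those of \cite{LS1}, \cite{LS2}?
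\item For a Schubert variety in an arbitrary flag variety, is the nilradical of the arc algebra locally generated by finitely many elements and their derivatives?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CS}
T.~Chang and T.~Skjelbred.
\newblock The topological Schur lemma and related results.
\newblock {\em Ann. of Math. (2)}, 100:307--321, 1974.

\bibitem{DF}
I.~Dumanski and E.~Feigin.
\newblock Reduced arc schemes for Veronese embeddings and global Demazure modules.
\newblock {\em Commun. Contemp. Math.}, 25, 2023.

\bibitem{DFMM}
I.~Dumanski, E.~Feigin, I.~Makedonskyi, and I.~Makhlin.
\newblock On reduced arc spaces of toric varieties.
\newblock {\em Algebra Number Theory}, 19, 2025.

\bibitem{EM}
L.~Ein and M.~Musta\c{t}\u{a}.
\newblock Jet schemes and singularities.
\newblock In {\em Algebraic geometry (Seattle 2005), Part 2}, volume~80 of {\em Proc. Sympos. Pure Math.}, pages 505--546. Amer. Math. Soc., 2009.

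\bibitem{FS}
B.~Feigin and A.~Stoyanovsky.
\newblock Quasi-particles models for the representations of Lie algebras and geometry of flag manifold.
\newblock 1993. arXiv:hep-th/9308079.

\bibitem{FM}
E.~Feigin and I.~Makedonskyi.
\newblock Semi-infinite Pl\"ucker relations and Weyl modules.
\newblock {\em Int. Math. Res. Not. IMRN}, (14):4357--4394, 2020.

\bibitem{FL1}
G.~Fourier and P.~Littelmann.
\newblock Tensor product structure of affine Demazure modules and limit constructions.
\newblock {\em Nagoya Math. J.}, 182:171--198, 2006.

\bibitem{FL2}
G.~Fourier and P.~Littelmann.
\newblock Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions.
\newblock {\em Adv. Math.}, 211(2):566--593, 2007.

\bibitem{GL}
N.~Gonciulea and V.~Lakshmibai.
\newblock Degenerations of flag and Schubert varieties to toric varieties.
\newblock {\em Transform. Groups}, 1(3):215--248, 1996.

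\bibitem{Gre}
R.~M. Green.
\newblock {\em Combinatorics of minuscule representations}, volume 199 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 2013.

\bibitem{How}
R.~Howe.
\newblock Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond.
\newblock In {\em The Schur lectures (1992)}, volume~8 of {\em Israel Math. Conf. Proc.}, pages 1--182, 1995.

\bibitem{Kan}
S.~Kanade.
\newblock Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via combinatorics.
\newblock 2026. arXiv:2606.19234.

\bibitem{KWY}
A.~Knutson, A.~Woo, and A.~Yong.
\newblock Singularities of Richardson varieties.
\newblock {\em Math. Res. Lett.}, 20(2):391--400, 2013.

\bibitem{Kol}
E.~R. Kolchin.
\newblock {\em Differential algebra and algebraic groups}.
\newblock Academic Press, 1973.

\bibitem{LSS}
A.~R. Linshaw, G.~W. Schwarz, and B.~Song.
\newblock Jet schemes and invariant theory.
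\newblock {\em Ann. Inst. Fourier (Grenoble)}, 65(6):2571--2599, 2015.

\bibitem{LS1}
A.~R. Linshaw and B.~Song.
\newblock Standard monomials and invariant theory for arc spaces I: General linear group.
\newblock {\em Commun. Contemp. Math.}, 26, 2024.

\bibitem{LS2}
A.~R. Linshaw and B.~Song.
\newblock Standard monomials and invariant theory of arc spaces II: Symplectic group.
\newblock {\em J. Algebraic Geom.}, 33(4):601--628, 2024.

\bibitem{Mus}
M.~Musta\c{t}\u{a}.
\newblock Jet schemes of locally complete intersection canonical singularities.
\newblock {\em Invent. Math.}, 145(3):397--424, 2001.

\bibitem{Oka}
S.~Okada.
\newblock Applications of minor summation formulas to rectangular-shaped representations of classical groups.
\newblock {\em J. Algebra}, 205(2):337--367, 1998.

\bibitem{Pro}
R.~A. Proctor.
\newblock Bruhat lattices, plane partition generating functions, and minuscule representations.
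\newblock {\em European J. Combin.}, 5(4):331--350, 1984.

\bibitem{Seb}
J.~Sebag.
\newblock Arcs schemes, derivations and Lipman's theorem.
\newblock {\em J. Algebra}, 347:173--183, 2011.

\bibitem{Ses}
C.~S. Seshadri.
\newblock Geometry of $G/P$. I. Theory of standard monomials for minuscule representations.
\newblock In {\em C. P. Ramanujam: a tribute}, pages 207--239. Springer, 1978.

\bibitem{XZ}
Y.~Xu and H.~Zuo.
\newblock Hilbert series of jet schemes of determinantal varieties.
\newblock 2026. arXiv:2611.40141.

\end{thebibliography}

\end{document}
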